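\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\O}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\lft}{\mathrm l}
\newcommand{\rgt}{\mathrm r}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
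\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Coherence of rings of differential operators]
{Coherence of rings of differential operators\\ on cones over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ring of differential operators on the cubic cone is
neither left nor right coherent, which disproves a conjecture of
Eriksen. More generally, we determine, in every characteristic, all
the normal cones over smooth projective curves whose rings of
differential operators are coherent. In characteristic zero these are
the cones over the projective line. In characteristic~$p$ there is one
further family: the genus is at least two and congruent to one
modulo~$p$, the degree is divisible by~$p$, and the order of the
canonical class of the cone is a power of~$p$. We also prove that the
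ring of differential operators on a normal quasi-homogeneous complex
surface is coherent if and only if the surface is a finite quotient of
the plane.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\setcounter{subsection}{-1}
\subsection{{}}
The ring $D(A)$ of differential operators on a smooth affine variety
$\Spec A$ over a field of characteristic zero is Noetherian. Neither
of the two hypotheses can be dropped. In characteristic~$p$ the ring
$D(A)$ is not Noetherian even for the affine line. In characteristic
zero, Bernstein, Gelfand, and Gelfand~\cite{BGG} discovered that it is
neither Noetherian nor finitely generated for the \emph{cubic cone}
$$
 A=\C[x,y,z]/(x^3+y^3+z^3).
$$
Cones over other curves of positive genus were studied by
Vigu\'e~\cite{Vig}. Quotients of smooth varieties by finite groups, on
the other hand, have Noetherian rings of differential operators in
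characteristic zero~\cite{Kan,Lev}.

\subsection{{}}
For many purposes one needs less than the Noetherian property. The
finitely presented left modules over a ring form an abelian
subcategory of the category of all modules precisely when the ring is
\emph{left coherent}, that is, when its finitely generated left ideals
are finitely presented. For the ring $D(A)$, this says that the
compatibility conditions of any finite system of linear differential
equations are consequences of finitely many of them.

Eriksen~\cite{Er} posed the question of when the ring $D(A)$ is
coherent. He proved that it is coherent for every smooth connected
affine variety in characteristic~$p$, and he \emph{conjectured that it
is coherent for the cubic cone} in characteristic zero. As far as we
know, the conjecture has remained open.

\subsection{{}}\label{results}
We show that the conjecture is false. On the cubic cone, the
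intersection of two principal left ideals
$$
 D(A)(x+y)\,\cap\,D(A)z
$$
is not finitely generated. The same holds in every characteristic in
which the Fermat cubic is smooth.

Our main result answers Eriksen's question for all cones over curves.
Let $C$ be a smooth connected projective curve of genus~$g$ over an
algebraically closed field~$k$, let $K$ be its canonical bundle, and
let $L$ be a line bundle of positive degree on~$C$. Put
$$
 A=\bigoplus\nolimits_{n\ge0}H^0(C,L^n).
$$
According to Theorem~\ref{main}, \emph{the ring $D(A)$ is left
coherent if and only if it is right coherent, and this happens if and
only if either $g=0$, or the field $k$ has characteristic $p>0$ and}
\begin{equation}\label{condition}
 g\ge2,\qquad p\mid g-1,\qquad p\mid\deg L,\qquad
 K^{p^f}\simeq L^b\ \text{ for some $f\ge0$, $b\in\Z$.}
\end{equation}

Thus coherence does occur for some very singular surfaces, though never
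for a cone over an elliptic curve. For example, the cone over a smooth
plane quartic has a coherent ring of differential operators in
characteristic~$2$, and in no other characteristic.

Over the complex numbers, the classification extends to all normal
quasi-homo\-ge\-neous surfaces. For these, the ring $D(A)$ is coherent
if and only if it is Noetherian, and if and only if the surface is a
finite quotient of the plane (Corollary~\ref{quasi-homogeneous}).

\subsection{{}}
Let us explain where the conditions~\eqref{condition} come from. As
in~\cite{BGG} (see also~\cite{Mal}), we view a homogeneous operator on
the cone as a family of operators between line bundles on the curve.
If the ring $D(A)$ is coherent, then the differential operators between
$A$ and any reflexive module of rank one form a finitely generated
$D(A)$-module. We look at those elements of this module whose symbols
have the fewest zeros. When $g\ge2$, they can be obtained from finitely
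many generators only by composing with operators whose symbols have no
zeros at all.

An operator of order~$r$ with an invertible symbol, acting from a line
bundle~$B$, exists if and only if
\begin{equation}\label{bol-intro}
 \deg B+(r-1)(g-1)=0\qquad\text{in the field $k$.}
\end{equation}
Over the complex numbers, this is the classical restriction on the
weights of Bol's operators~\cite{Bol}. In characteristic zero it leaves
at most one value of~$r$ for every~$B$, and coherence fails. In
characteristic~$p$ the equation~\eqref{bol-intro} becomes a congruence,
which may hold identically. An operator of order~$p^e$ with an
invertible symbol is then a connection on the direct image of~$B$ under
the $e$-th power of the Frobenius morphism. These connections allow us
to prove that $D(A)$ is a union of Noetherian rings with flat
inclusions. Deducing coherence from such a presentation is a standard
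device; cf.~\cite{Ber,Er,Sm}.

\subsection{{}}
Section~\ref{cones-secn} relates operators on the cone to operators on
the curve. Operators with invertible symbols are studied in
Section~\ref{symbols-secn}. The negative results, including the
disproof of the conjecture, are obtained in
Section~\ref{negative-secn}, and the positive ones in
Section~\ref{frobenius-secn}. The classification is assembled in
Section~\ref{main-secn}. We do not settle the question for cones of
higher dimension, or for arbitrary quasi-homogeneous surfaces in
positive characteristic.

\section{Differential Operators on a Cone}\label{cones-secn}

Throughout the paper, $k$ is an algebraically closed field. Let $A$ be
a finitely generated commutative $k$-algebra, $I$ the kernel of the
multiplication map $A\ot_kA\to A$, and $P^r=(A\ot_kA)/I^{r+1}$. The
differential operators of order~$\le r$ between two $A$-modules are
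\begin{equation}\label{diff-definition}
 \Diff^r(M,N)=\Hom_A(P^r\ot_AM,\,N);
\end{equation}
see~\cite[\S16.8]{EGA}. We put $\Diff(M,N)=\bigcup_r\Diff^r(M,N)$ and
$D(A)=\Diff(A,A)$. Composition makes $\Diff(M,A)$ a left $D(A)$-module
and $\Diff(A,N)$ a right one.

Recall that a ring is left coherent if and only if the kernel of every
morphism of finitely generated free left modules is finitely generated.

\begin{lem}\label{necessary}
\textup{(a)} If $D(A)$ is left coherent, then the left $D(A)$-module
$\Diff(M,A)$ is finitely generated for every finitely generated
$A$-module~$M$. \par
\textup{(b)} If $D(A)$ is right coherent, then the right $D(A)$-module
$\Diff(A,N)$ is finitely generated for every finitely generated
reflexive $A$-module~$N$.
\end{lem}

\begin{proof}
By~\eqref{diff-definition}, the functor $\Diff$ is left exact in each
argument. Part~(a): a presentation $A^b\to A^a\to M\to0$ identifies
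$\Diff(M,A)$ with the kernel of a morphism of left modules
$D(A)^a\to D(A)^b$. Part~(b): dualizing a presentation of
$\Hom_A(N,A)$, we get an exact sequence $0\to N\to A^a\to A^b$. It
identifies $\Diff(A,N)$ with the kernel of a morphism of right modules
$D(A)^a\to D(A)^b$.
\end{proof}

From now on, unless stated otherwise, $C$, $g$, $K$, $L$, and $A$ are
as in Section~\ref{results}. We put $\ell=\deg L>0$ and $D=D(A)$.
Tensor products of line bundles are denoted by juxtaposition.

Let $x$ be a local \'etale coordinate on~$C$. Denote by
$\partial^{[s]}$ the divided powers of the corresponding derivation, so
that $\partial^{[s]}x^n=\binom ns x^{n-s}$. In local trivializations, a
differential operator $\delta\colon B\to B'$ of order~$\le r$ between
two line bundles has the form $\sum_{s\le r}a_s\partial^{[s]}$. The
coefficient~$a_r$ is the $r$-fold commutator of $\delta$ with~$x$. It
defines the \emph{symbol}
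$$
 \sigma_r(\delta)\in H^0(C,\,B^{-1}B'K^{-r}),
$$
which vanishes if and only if the order of~$\delta$ is less than~$r$.
For composable operators of orders $\le r'$ and~$\le r$, one has
\begin{equation}\label{symbol-product}
 \sigma_{r'+r}(\delta'\delta)=
 \binom{r'+r}{r}\,\sigma_{r'}(\delta')\,\sigma_r(\delta).
\end{equation}

The ring $A$ is a finitely generated normal domain of dimension two.
The complement $U\subset\Spec A$ to the vertex is a principal
$\mathbb G_m$-bundle $\pi\colon U\to C$, with
$\pi_*\O_U=\bigoplus_{j\in\Z}L^j$. A line bundle $M$ on $C$ gives rise
to a finitely generated graded reflexive $A$-module
$$
 \Gamma_*(M)=H^0(U,\pi^*M)=\bigoplus\nolimits_{j\in\Z}H^0(C,ML^j).
$$

By~\eqref{diff-definition}, the $A$-module
$\Diff^r(\Gamma_*(M),\Gamma_*(N))$ is graded and reflexive. So its
elements are the same thing as differential operators
$\pi^*M\to\pi^*N$ of order~$\le r$ on~$U$. If such an operator~$\delta$
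is homogeneous of degree~$n$, its action on $\pi_*\pi^*M$ is the direct
sum of its \emph{components}
$$
 \delta_j\colon ML^j\rarrow NL^{j+n},\qquad j\in\Z.
$$
These are differential operators of order~$\le r$ on~$C$. The
operator~$\delta$ vanishes if all its components do, and for any
homogeneous operator $\delta'$ composable with~$\delta$ one has
$(\delta'\delta)_j=\delta'_{j+n}\delta_j$.

\begin{lem}\label{lifting}
Assume that $g\ge1$. Let $M$ and $N$ be line bundles on~$C$, and let
$n\in\Z$ and $r\ge0$ be such that $M^{-1}NL^nK^{-r}$ has positive
degree. Then for every global section~$\phi$ of this line bundle there
exists an operator $\delta\in\Diff^r(\Gamma_*(M),\Gamma_*(N))$ of
degree~$n$ such that $\sigma_r(\delta_j)=\phi$ for all $j\in\Z$.
\end{lem}

\begin{proof}
Put $E=M^{-1}NL^n$. Denote by $\cP^s$ the sheaf on~$C$ of all
differential operators $\pi^*M\to\pi^*N$ of degree~$n$ and
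order~$\le s$. We have $\Omega^1_U=\pi^*\cA$, where the vector bundle
$\cA$ is an extension $0\to K\to\cA\to\O_C\to0$. Since $U$ is smooth,
$$
 \cP^s/\cP^{s-1}\simeq(\Sym^s\cA)^\vee\ot E.
$$
The bundle $\Sym^s\cA$ has a filtration with the successive quotients
$K^s$, $K^{s-1}$,~\dots,~$\O_C$, where $K^s$ is a subbundle.

Restriction to the subbundle $K^r\subset\Sym^r\cA$ therefore gives a
surjective morphism $\sigma\colon\cP^r\to EK^{-r}$, whose kernel is an
iterated extension of the line bundles $EK^{-s}$ with $0\le s<r$. All
these line bundles have degree greater than $2g-2$, so their first
cohomology vanishes. Hence $\phi=\sigma(\delta)$ for a global
section~$\delta$ of~$\cP^r$. Finally, both $\sigma(\delta)$ and
$\sigma_r(\delta_j)$ are computed as the $r$-fold commutator with a
local coordinate on~$C$, so they are equal.
\end{proof}

\section{Operators with Invertible Symbols}\label{symbols-secn}

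We will use the well-known description of differential operators on a
curve by kernels with poles on the diagonal
$\Delta\subset C\times C$ (see, e.g., \cite{BB}). For line bundles $B$
and $B'$ on~$C$ and an integer $r\ge-1$, put
$$
 \cL_r(B,B')=(B'\boxtimes B^{-1}K)\big((r+1)\Delta\big).
$$
Denote by $\cD^r(B,B')$ the sheaf of differential operators $B\to B'$
of order~$\le r$, viewed as a sheaf supported on~$\Delta$. Then there
are exact sequences
\begin{equation}\label{kernels}
 0\rarrow\cL_{-1}(B,B')\rarrow\cL_r(B,B')\rarrow\cD^r(B,B')\rarrow0,
\end{equation}
compatible with the inclusions for increasing~$r$. In local
coordinates, the kernel $a(x)\,dy/(y-x)^{s+1}$ corresponds to the
operator $a\,\partial^{[s]}$. The description is valid in every
characteristic: it follows from~\eqref{diff-definition} by duality for
the finite flat first projection $(r+1)\Delta\to C$, whose dualizing
sheaf is the restriction of $(\O_C\boxtimes K)((r+1)\Delta)$. The
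symbol of an operator is the restriction of its kernel to~$\Delta$.

\begin{lem}\label{elliptic}
Let $B$ be a line bundle of nonzero degree on a curve $C$ of genus one.
Then the orders of all global differential operators $B\to B$ are
bounded.
\end{lem}

\begin{proof}
Choose a group structure on~$C$. For a point $a\ne0$, the curve
$\{(y+a,y)\mid y\in C\}$ does not meet~$\Delta$. The restriction of
$\cL_r(B,B)$ to this curve is the line bundle $t_a^*B\ot B^{-1}$ of
degree zero, where $t_a$ is the translation. It is trivial only when
$(\deg B)a=0$, hence only for finitely many~$a$. So every global
section of $\cL_r(B,B)$ vanishes on a dense subset of $C\times C$, and
therefore is zero.

By~\eqref{kernels}, the space $H^0(\cD^r(B,B))$ now embeds into
$H^1(C\times C,\cL_{-1}(B,B))$. The latter space is finite-dimensional
and does not depend on~$r$.
\end{proof}

Recall that a line bundle $G$ on $C$ admits a connection if and only if
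$\deg G=0$ in~$k$. Indeed, the obstruction is the Atiyah
class~\cite{At} in $H^1(C,K)\simeq k$. It is additive in~$G$, and with
a suitable choice of sign it equals~$1$ for the line bundle associated
with any point.

The following proposition is the main result of this section. Its proof
uses the Szeg\H o kernel, as in~\cite{BB}. This avoids any division by
two, and so covers the case of characteristic~$2$.

\begin{prop}\label{bol}
Assume that $g\ge2$. Let $B$ be a line bundle on~$C$ and $r\ge1$ an
integer. Then a differential operator $B\to BK^r$ of order~$r$ with the
symbol~$1$ exists if and only if
$$
 \deg B+(r-1)(g-1)=0\qquad\text{in $k$.}
$$
\end{prop}

\begin{proof}
Write $\cL_s=\cL_s(B,BK^r)$ and $\cD^s=\cD^s(B,BK^r)$. The sheaf
$\cD^{r-2}$ is an iterated extension of the line bundles $K^t$ with
$2\le t\le r$, so $H^1(\cD^{r-2})=0$. Furthermore,
$$
 \cD^r/\cD^{r-2}=\cL_r|_{2\Delta}\qquad\text{and}\qquad
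 \cD^r/\cD^{r-1}=\cL_r|_\Delta=\O_C.
$$
Thus the desired operator exists if and only if the section~$1$ of
$\cL_r|_\Delta$ extends to~$2\Delta$. Since $H^0(C,\O_C)=k$, this
happens if and only if the line bundle $\cL_r|_{2\Delta}$ is trivial.

Choose a line bundle $\Theta$ of degree $g-1$ that is not effective, so
that $H^0(C,\Theta)=H^1(C,\Theta)=0$. By the K\"unneth formula,
$H^1(\cL_{-1}(\Theta,\Theta))=0$. Hence the identity operator on
$\Theta$ comes from a global section of $\cL_0(\Theta,\Theta)$. This
section does not vanish anywhere on~$\Delta$, so
$\cL_0(\Theta,\Theta)|_{2\Delta}$ is trivial. Now we have
$$
 \cL_r\simeq\cL_0(\Theta,\Theta)^{r+1}\ot(G\boxtimes G^{-1}),
 \qquad\text{where } G=BK^r\Theta^{-r-1}.
$$
The restriction of $G\boxtimes G^{-1}$ to $2\Delta$ is trivial if and
only if $G$ admits a connection. It remains to compute that
$\deg G=\deg B+(r-1)(g-1)$.
\end{proof}

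\section{Noncoherence Theorems}\label{negative-secn}

To every line bundle $E$ on $C$ we assign a graded left $D$-module and
a graded right $D$-module,
$$
 S^\lft(E)=\Diff(\Gamma_*(E^{-1}),A),\qquad
 S^\rgt(E)=\Diff(A,\Gamma_*(E)).
$$
The two will be treated simultaneously, and $S(E)$ will stand for
either of them. If a component of an element of degree~$n$ in $S(E)$ is
nonzero and has order~$i$, then its symbol is a nonzero section of
$EL^nK^{-i}$.

Suppose that $S(E)$ is generated by finitely many homogeneous
elements~$s_a$ of degrees~$n_a$. Then for every element $s\in S(E)$ of
degree~$n$ there are operators $d_a\in D$ of degrees $n-n_a$ such that,
for all $j\in\Z$,
\begin{equation}\label{expansion}
 s_j=\sum\nolimits_a(d_a)_{j+n_a}\,(s_a)_j
 \qquad\text{or}\qquad
 s_j=\sum\nolimits_a(s_a)_{j+n-n_a}\,(d_a)_j
\end{equation}
in the left and the right case, respectively.

\begin{thm}\label{genus-one}
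Assume that $g=1$, and let $E$ be a line bundle not isomorphic to a
power of~$L$. Then neither of the $D$-modules $S^\lft(E)$ and
$S^\rgt(E)$ is finitely generated. In particular, the ring $D$ is
neither left nor right coherent.
\end{thm}

\begin{proof}
The bundle $K$ is trivial. Let $n$ be the least integer for which
$EL^n$ has positive degree. For $n'<n$, the line bundle $EL^{n'}$ is
nontrivial and has degree~$\le0$, so it has no nonzero sections. Hence
$S(E)$ has no nonzero elements of degree less than~$n$. For the same
reason, $D$ has no nonzero elements of negative degree.

Suppose that $S(E)$ is finitely generated, and let $s\in S(E)$ have
degree~$n$. Then the only nonzero summands in~\eqref{expansion} are
those with $n_a=n$. Fix an integer $j$ different from $0$ and~$-n$. The
components of the operators~$d_a$ occurring in~\eqref{expansion} act
from $L^{j+n}$ to itself, or from $L^j$ to itself. By
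Lemma~\ref{elliptic}, their orders are bounded. So the order of~$s_j$
is bounded independently of~$s$.

However, $H^0(C,EL^n)\ne0$ by the Riemann--Roch theorem. By
Lemma~\ref{lifting}, there are elements $s\in S(E)$ of degree~$n$ with
$s_j$ of any prescribed order. This is a contradiction.

For the last assertion, take any nontrivial line bundle $E$ of degree
zero and apply Lemma~\ref{necessary}.
\end{proof}

\begin{ex}\label{cubic}
Let $A$ be the homogeneous coordinate ring of a smooth plane cubic~$C$.
Let $u$ and $v$ be the equations of two distinct lines meeting at a
point $c\in C$. At least one of the lines is transversal to $C$ at~$c$,
so the greatest common divisor of the divisors of $u$ and~$v$ on $C$
is~$c$. Hence $uA\cap vA\simeq\Gamma_*(E)$ for $E=L^{-2}(c)$, and
$$
 uD\cap vD=\Diff(A,\,uA\cap vA)\simeq S^\rgt(E).
$$
The degree of $E$ is $-5$, while the degree of $L$ is~$3$. By
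Theorem~\ref{genus-one}, the right ideal $uD\cap vD$ is not finitely
generated.

The canonical bundle $\omega_U\simeq\pi^*K$ is trivial. Taking formal
adjoints with respect to a nowhere vanishing $2$-form on~$U$ is an
anti-automorphism of~$D$ identical on~$A$. So the left ideal
$Du\cap Dv$ is not finitely generated, either. For the Fermat cubic,
one can take $u=x+y$ and $v=z$. This disproves the conjecture
of~\cite{Er}.
\end{ex}

For the rest of this section we assume that $g\ge2$. Call a pair of
integers $(n,i)$ with $i\ge0$ \emph{effective} for $E$ if
$H^0(C,EL^nK^{-i})\ne0$. The \emph{weight} of the pair is
$$
 \deg(EL^nK^{-i})=\deg E+n\ell-i(2g-2).
$$
A pair is determined by its weight together with its second entry. Put
$\epsilon=1$ in the case of the module $S^\lft(E)$, and $\epsilon=0$ in
the case of~$S^\rgt(E)$.

\begin{lem}\label{minimal-weight}
Assume that the minimal weight $w$ of an effective pair for $E$ is
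positive, and that the $D$-module $S(E)$ is finitely generated. Then
there is an integer $c\ge0$ with the following property. For every
$j\in\Z$ and every effective pair $(n,i)$ of weight~$w$ with $i>c$,
there exists an effective pair $(n',i')$ of weight~$w$ with $i'\le c$
such that
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $\binom i{i'}\ne0$ in~$k$;
\item $L^{n-n'}\simeq K^{i-i'}$;
\item $(j+\epsilon n')\ell+(i-i'-1)(g-1)=0$ in~$k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be an upper bound for the orders of a finite set of homogeneous
generators~$s_a$. As $w>0$, Lemma~\ref{lifting} provides an element
$s\in S(E)$ of degree~$n$ whose component~$s_j$ has order exactly~$i$.

Consider a nonzero summand in~\eqref{expansion}. It is the composition
of a component of~$s_a$, of some order $i'\le c$, with a component
of~$d_a$, of some order~$r$. Put $n'=n_a$. The symbols of the two
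components are nonzero sections of $EL^{n'}K^{-i'}$ and
$L^{n-n'}K^{-r}$. Therefore
\begin{equation}\label{two-inequalities}
 \deg(EL^{n'}K^{-i'})\ge w\qquad\text{and}\qquad
 \deg(L^{n-n'}K^{-r})\ge0.
\end{equation}
Adding these inequalities, we get
$\deg(EL^nK^{-i'-r})\ge w=\deg(EL^nK^{-i})$. Since $\deg K>0$, it
follows that $i'+r\le i$.

At least one of the summands must have order~$i$. For such a summand we
have $i'+r=i$, so both the inequalities~\eqref{two-inequalities} are
equalities. The formula~\eqref{symbol-product} gives~(i). The line
bundle $L^{n-n'}K^{-r}$ has degree zero and a nonzero section, which
gives~(ii). Using this section as a trivialization, we can view the
component of~$d_a$ as an operator $B\to BK^r$ with the symbol~$1$. Here
$B=L^{j+\epsilon n'}$ and $r=i-i'\ge1$. So (iii) follows from
Proposition~\ref{bol}.
\end{proof}

\begin{thm}\label{higher-genus}
Assume that $g\ge2$. Suppose that either all the modules $S^\lft(E)$
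are finitely generated, or all the modules $S^\rgt(E)$ are. Then $k$
has characteristic $p>0$ and the conditions~\eqref{condition} hold.
\end{thm}

\begin{proof}
The group $\Pic C$ contains the nonzero divisible group $\Pic^0C$, so
it is not finitely generated. Choose a line bundle $E_0$ outside of the
subgroup generated by $K$ and~$L$. Every effective line bundle in the
coset of $E_0$ modulo this subgroup has positive degree.

\smallskip
\emph{Step 1.} We show that $\chr k>0$ and that $K$ has finite order in
$\Pic C/\langle L\rangle$.

For every $i\ge0$ there is a pair $(n,i)$ whose weight with respect
to~$E_0$ lies between $g$ and $g+\ell-1$. Such a pair is effective by
the Riemann--Roch theorem. So there is a least integer $w>0$ that is
the weight of infinitely many effective pairs for~$E_0$. Only finitely
many effective pairs have smaller weight. Choose an integer $t\ge0$
greater than the second entries of all of these, and put $E=E_0K^{-t}$.
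Then $w$ is the minimal weight of an effective pair for~$E$, and it is
attained by pairs $(n,i)$ with arbitrarily large~$i$.

Apply Lemma~\ref{minimal-weight} to these pairs, with $j=0$. There are
only finitely many possibilities for $(n',i')$. In characteristic zero,
the equation~(iii) would therefore bound~$i$, which is impossible. So
$\chr k=p>0$. By~(ii), a positive power of $K$ is a power of~$L$.

\smallskip
\emph{Step 2.} Let $m=p^fm'$, where $p\nmid m'$, be the order of $K$ in
$\Pic C/\langle L\rangle$, and let $K^m\simeq L^b$. Choose an effective
line bundle $E_1$ of minimal degree in the coset of~$E_0$, and now
denote this degree by $w>0$. Choose an integer $t\ge0$ such that
$$
 t\equiv0\pmod{p^f}\qquad\text{and}\qquad t\equiv1\pmod{m'},
$$
and put $E=E_1K^t$. For every $u\ge0$, the pair $(n,i)=(ub,\,t+um)$
satisfies $EL^nK^{-i}\simeq E_1$. So it is effective for~$E$, and has
the minimal weight~$w$.

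Let $c$ be the integer provided for $E$ by Lemma~\ref{minimal-weight}.
Choose $e\ge\max(f,1)$ with $p^e>c$. Since $p\nmid m'$, we can choose
$u$ so that $i=t+um$ is positive and divisible by~$p^e$. Then
$\binom i{i'}=0$ in~$k$ for all $0<i'<p^e$. Hence, for every~$j$, the
pair $(n',i')$ of the lemma has $i'=0$.

By~(ii), we conclude that $m$ divides~$i$. As $i\equiv1\pmod{m'}$, this
means that $m'=1$, so $K^{p^f}\simeq L^b$. Furthermore, the integer
$n'$ is determined by the equation $\deg(EL^{n'})=w$, so it does not
depend on~$j$. Since $i=0$ in~$k$, the equation~(iii) becomes
$$
 (j+\epsilon n')\,\ell=g-1\quad\text{in $k$, \ for all $j\in\Z$.}
$$
Thus both $\ell$ and $g-1$ are divisible by~$p$.
\end{proof}

\section{Frobenius Direct Images and Coherence}\label{frobenius-secn}

In this section $k$ has characteristic $p>0$, and $F$ denotes the
absolute Frobenius morphism of $U$ or of~$C$. We write $q=p^e$ and put
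$$
 D^{(e)}=\End_{A^q}(A),\qquad \cE_e=F^e_*\O_U.
$$
The ring $D$ is the union of the increasing chain of its subrings
$D^{(e)}$ \cite[Theorem~1.4.9]{Ye}. Each of them is a finitely
generated module over the central Noetherian subring~$A^q$, so it is
left and right Noetherian. Since $A$ is normal, we have
$D^{(e)}=\End_{\O_U}(\cE_e)$. The inclusion $D^{(e)}\to D^{(e+1)}$ is
given by the functor~$F_*$.

For a vector bundle $\cE$, denote by $\add\cE$ the class of direct
summands of finite direct sums of copies of~$\cE$.

\begin{prop}\label{criterion}
Suppose that for all $e\ge e_0$ the vector bundles $F^*\cE_{e+1}$ and
$F^*\cE_{e+1}\ot\omega_U^{1-p}$ belong to $\add\cE_e$. Then $D$ is a
flat left and right $D^{(e)}$-module for every $e\ge e_0$, and the ring
$D$ is left and right coherent.
\end{prop}

\begin{proof}
The functor $F_*$ on the smooth variety $U$ has the left adjoint $F^*$
and the right adjoint $F^!=F^*({-})\ot\omega_U^{1-p}$. Since
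$\cE_{e+1}=F_*\cE_e$, we obtain isomorphisms
$$
 D^{(e+1)}\simeq\Hom_{\O_U}(F^*\cE_{e+1},\,\cE_e),\qquad
 D^{(e+1)}\simeq\Hom_{\O_U}(\cE_e,\,F^!\cE_{e+1})
$$
of left and of right $D^{(e)}$-modules, respectively. By assumption,
both the modules are projective for $e\ge e_0$. By induction, the ring
$D^{(e')}$ is projective over $D^{(e)}$ on both sides for all
$e'\ge e$. Hence the union $D$ is flat.

Any morphism of finitely generated free left $D$-modules is given by a
matrix with entries in $D^{(e)}$ for some $e\ge e_0$. By flatness, its
kernel is obtained by extension of scalars from the kernel of the same
matrix over the Noetherian ring~$D^{(e)}$. So it is finitely generated.
The same argument applies to right modules.
\end{proof}

The hypothesis of the proposition can be checked on the curve. Indeed,
the projection formula gives $F^e_*L^{j+qn}\simeq F^e_*L^j\ot L^n$.
Grouping the summands of $\pi_*\O_U=\bigoplus_jL^j$ by the residue
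of~$j$ modulo~$q$, we get
\begin{equation}\label{decomposition}
 \cE_e\simeq\bigoplus_{0\le j<q}\pi^*F^e_*L^j,\qquad
 F^*\cE_{e+1}\simeq\bigoplus_{0\le j<pq}\pi^*F^*F_*(F^e_*L^j).
\end{equation}
Since $\pi^*L$ is trivial, the bundle $\pi^*F^e_*L^j$ is a direct
summand of $\cE_e$ for every $j\in\Z$. Recall also that
$\omega_U\simeq\pi^*K$.

Part~(b) of the next lemma gives a condition for the splitting of the
canonical filtration on $F^*F_*V$ (for this filtration,
see~\cite{JRXY}).

\begin{lem}\label{connections}
\textup{(a)} Let $B$ be a line bundle on~$C$. If there is a
differential operator $B\to BK^q$ of order~$q$ with the symbol~$1$,
then the vector bundle $F^e_*B$ admits a connection. \par
\textup{(b)} Let $V$ be a vector bundle on~$C$. If both $V$ and $K$
admit connections, then
$$
 F^*F_*V\simeq\bigoplus\nolimits_{s=0}^{p-1}V\ot K^s.
$$
\end{lem}

\begin{proof}
Part~(a): locally the operator has the form
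$\delta=\partial^{[q]}+\sum_{s<q}a_s\partial^{[s]}$. For a
function~$h$, one has $\partial^{[s]}(h^q)=0$ for $0<s<q$ and
$\partial^{[q]}(h^q)=(\partial h)^q$. So the Leibniz formula yields
$$
 \delta(h^q\beta)=h^q\delta(\beta)+\beta\ot(dh)^{\ot q}
$$
for every local section $\beta$ of~$B$. Under the isomorphism
$F^e_*(BK^q)\simeq F^e_*B\ot K$, this says that the map
$F^e_*\delta\colon F^e_*B\to F^e_*B\ot K$ is a connection.

Part~(b): all the bundles $V\ot K^s$ inherit connections. Denote by
$\nabla^s\colon V\to V\ot K^s$ the composition of the first $s$ of
them. This is an $\O_C^p$-linear differential operator of
order~$\le s$, and its $s$-fold commutator with a local coordinate~$x$
is the map $v\mapsto s!\,v\ot(dx)^{\ot s}$. It defines an $\O_C$-linear
map
$$
 \psi_s\colon F^*F_*V=\O_C\ot_{\O_C^p}V\rarrow V\ot K^s,\qquad
 h\ot v\longmapsto h\nabla^s(v).
$$
Locally we have $\O_C\ot_{\O_C^p}\O_C=\O_C[\eta]/(\eta^p)$, where
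$\eta=1\ot x-x\ot1$. The submodules $\eta^sF^*F_*V$ form a filtration
with the successive quotients $V\ot K^s$, \ $0\le s<p$. The map
$\psi_s$ annihilates $\eta^{s+1}F^*F_*V$ and acts as multiplication by
$s!$ on the $s$-th quotient. As $s!\ne0$ in~$k$ for $s<p$, the map
$(\psi_0,\dots,\psi_{p-1})$ is an isomorphism.
\end{proof}

\begin{thm}\label{positive}
Let $k$ have characteristic $p>0$. Then the ring $D$ is left and right
coherent in each of the following cases: \par
\textup{(a)} $g=0$; \par
\textup{(b)} the conditions~\eqref{condition} hold.
\end{thm}

\begin{proof}
We verify the hypothesis of Proposition~\ref{criterion}.

Part~(a): here $C=\mathbb P^1$ and $L=\O(\ell)$. Decomposing the ring
of polynomials in two variables over its subring of $q$-th powers, one
sees that $\O(a)$ is a direct summand of $F^e_*\O(d)$ whenever
$0\le d-qa\le2q-2$. If $2q-1\ge\ell$, then for every~$a$ one can choose
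such an integer~$d$ divisible by~$\ell$. So for all large~$e$, every
bundle $\pi^*\O(a)$ belongs to $\add\cE_e$. Every vector bundle on
$\mathbb P^1$ is a direct sum of line bundles. Hence $\add\cE_e$
contains the inverse images of all the vector bundles on~$C$.
By~\eqref{decomposition}, the two bundles in question are such inverse
images.

Part~(b): let $e\ge f$, and put $V_j=F^e_*L^j$ for $j\in\Z$. Since
$K^q\simeq L^{b'}$ for some integer~$b'$, we have
$$
 V_j\ot K^{\pm1}\simeq F^e_*(L^jK^{\pm q})\simeq V_{j\pm b'}.
$$
Therefore the class $\add\cE_e$ is preserved by the tensor products
with~$\omega_U^{\pm1}$. It remains to show that it contains
$F^*\cE_{e+1}$.

Both $\ell$ and $g-1$ vanish in~$k$, so $\deg L^j+(q-1)(g-1)=0$ in~$k$
for every~$j$. By Proposition~\ref{bol} and
Lemma~\ref{connections}(a), the bundle $V_j$ admits a connection. So
does the bundle~$K$, whose degree is divisible by~$p$. By
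Lemma~\ref{connections}(b),
$$
 F^*F_*V_j\simeq\bigoplus\nolimits_{s=0}^{p-1}V_{j+sb'}.
$$
In view of~\eqref{decomposition}, this proves that
$F^*\cE_{e+1}\in\add\cE_e$.
\end{proof}

\begin{rem}
When the conditions~\eqref{condition} hold with $f=0$, the above proof
applies to all $e\ge0$. As $D^{(0)}=A$, the ring $D$ is then a flat
left and right $A$-module, even though $A$ is singular.
\end{rem}

\section{Classification Theorem}\label{main-secn}

To finish the classification in characteristic zero, we need to pass to
finite covers. In the next lemma, $A\subset A'$ is any finite extension
of normal finitely generated $k$-domains of dimension two. We assume
that it restricts to a finite \'etale morphism $\rho\colon U'\to U$
between smooth open subsets with finite complements. Differential
operators on $U$ lift uniquely to~$U'$, so $D(A)$ is a subring
of~$D(A')$.

\begin{lem}\label{covers}
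\textup{(a)} If $\chr k=0$, the ring $A'$ is regular, and $\rho$ is
Galois, then $D(A)$ is left and right Noetherian. \par
\textup{(b)} Let $M$ be a finitely generated reflexive $A'$-module. If
$D(A)$ is left coherent, then $\Diff_{A'}(M,A')$ is a finitely
generated left $D(A')$-module. If $D(A)$ is right coherent, then
$\Diff_{A'}(A',M)$ is a finitely generated right $D(A')$-module.
\end{lem}

\begin{proof}
Part~(a) is well known~\cite{Kan,Lev}. By \'etale descent,
$D(A)=D(A')^G$, where $G$ is the Galois group. The associated graded
ring of $D(A)$ for the order filtration is thus the ring of
$G$-invariant functions on the cotangent bundle of $\Spec A'$, which is
Noetherian.

Part~(b): the module $M$ is finitely generated and reflexive over~$A$
as well. Composition with the trace map $\tr\colon A'\to A$ and
restriction to $A$ define, respectively, a map of left and a map of
right $D(A)$-modules,
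$$
 \Diff_{A'}(M,A')\rarrow\Diff_A(M,A),\qquad
 \Diff_{A'}(A',M)\rarrow\Diff_A(A,M).
$$
Both are isomorphisms. Indeed, by reflexivity it suffices to check this
\'etale locally on~$U$, where $U'$ is a disjoint union of copies of~$U$
and the assertion is clear. By Lemma~\ref{necessary}, the relevant
module is therefore finitely generated already over the subring
$D(A)\subset D(A')$.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{main}
Let $C$ be a smooth connected projective curve of genus~$g$ over an
algebraically closed field~$k$, let $L$ be a line bundle of positive
degree on~$C$, and let $A=\bigoplus_{n\ge0}H^0(C,L^n)$. Then the
following conditions are equivalent:
\begin{enumerate}
\item the ring $D(A)$ is left coherent;
\item the ring $D(A)$ is right coherent;
\item the left $D(A)$-module $\Diff(\Gamma_*(M),A)$ is finitely
generated for every line bundle $M$ on~$C$;
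\item the right $D(A)$-module $\Diff(A,\Gamma_*(M))$ is finitely
generated for every line bundle $M$ on~$C$;
\item either $g=0$; or $g\ge2$, the field $k$ has characteristic $p>0$
dividing both $g-1$ and $\deg L$, and $K^{p^f}$ is isomorphic to a
power of $L$ for some $f\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (1)$\,\Rightarrow\,$(3) and (2)$\,\Rightarrow\,$(4)
are Lemma~\ref{necessary}. Each of (3) and (4) implies~(5) by
Theorems~\ref{genus-one} and~\ref{higher-genus}. In positive
characteristic, (5) implies (1) and~(2) by Theorem~\ref{positive}. In
characteristic zero, (5) means that $g=0$. Then $A$ is the ring of
invariants of the group of $\ell$-th roots of unity acting on $k[x,y]$
by scalars, so $D(A)$ is Noetherian by Lemma~\ref{covers}(a).
\end{proof}

\begin{cor}\label{plane}
Let $A=k[x,y,z]/(h)$, where $h$ is the equation of a smooth plane curve
of degree~$d$. Then $D(A)$ is coherent, on either side, precisely in
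the following cases:
\begin{enumerate}
\item $d\le2$;
\item $\chr k=p>2$, \ $d\ge4$, and $p$ divides~$d$;
\item $\chr k=2$ and $4$ divides~$d$.
\end{enumerate}
\end{cor}

\begin{proof}
Plane curves are projectively normal, so Theorem~\ref{main} applies
with $L=\O_C(1)$. Here $\deg L=d$, \ $K\simeq L^{d-3}$, and
$g-1=d(d-3)/2$.
\end{proof}

\begin{ex}
Let $g\ge2$ and $L=K^m$ with $m\ge1$. The order of $K$ in
$\Pic C/\langle L\rangle$ is~$m$. So $D(A)$ is coherent if and only if
$k$ has characteristic $p>0$ dividing $g-1$ and $m=p^f$ for some
$f\ge0$. In particular, coherence of the ring of differential operators
can be lost on passing to the invariants of a cyclic group of order
prime to the characteristic, acting freely away from the vertex.
\end{ex}

Finally, call a complex affine surface \emph{quasi-homogeneous} if its
ring of functions has a grading $A=\bigoplus_{n\ge0}A_n$ with $A_0=\C$.
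We use the following theorem of Pinkham~\cite{Pin}: every normal
quasi-homogeneous surface is isomorphic to the quotient of a cone
$\Spec\bigoplus_nH^0(C,L^n)$, with $C$ a smooth projective curve and
$L$ ample, by a finite group that fixes the vertex and acts freely away
from it.

\begin{cor}\label{quasi-homogeneous}
Let $A$ be the ring of functions on a normal quasi-homogeneous complex
surface. Then the following conditions are equivalent:
\begin{enumerate}
\item the ring $D(A)$ is left coherent;
\item the ring $D(A)$ is right coherent;
\item the ring $D(A)$ is left and right Noetherian;
\item $A\simeq\C[x,y]^G$ for a finite group $G$ of automorphisms of the
plane fixing the origin and acting freely away from it.
\end{enumerate}
\end{cor}

\begin{proof}
Condition~(4) implies~(3) by Lemma~\ref{covers}(a), and (3) implies (1)
and~(2).

Assume (1) or~(2). Let $A'\supset A$ be the ring of functions on a cone
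provided by Pinkham's theorem, and let $U'\to U$ be the \'etale cover
obtained by removing the vertices. By Lemma~\ref{covers}(b), the
ring~$A'$ satisfies condition (3) or~(4) of Theorem~\ref{main}. Hence
$\Spec A'$ is a cone over the projective line, and there is a finite
\'etale cover $\mathbb A^2\setminus\{0\}\to U'$.

Since $\C^2\setminus\{0\}$ is simply connected, the composite cover
$\mathbb A^2\setminus\{0\}\to U$ is Galois. Its Galois group $G$ acts
on $H^0(\mathbb A^2\setminus\{0\},\O)=\C[x,y]$, and the ring of
invariants is $H^0(U,\O_U)=A$. This proves~(4).
\end{proof}

\end{document}
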